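\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\CLP}{\mathit{CLP}}

\title{\bfseries An Ascending Auction for Restricted Max-Min Fair Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of dividing indivisible resources among players so that the least happy player is as happy as possible, when each resource has a fixed value but is wanted by only some of the players. Annamalai, Kalaitzis, and Svensson gave a combinatorial $(6+2\sqrt{10}+\varepsilon)$-approximation algorithm with running time $n^{O(1/\varepsilon^2\log(1/\varepsilon))}$. Their algorithm and its successors maintain layered alternating trees, and it takes considerable work to show that they stop in polynomial time.

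We give a short, self-contained proof of their theorem, with ratio $12$ and a fixed polynomial running time. The algorithm is an auction: an unsatisfied player bids on her cheapest bundle and takes the resources whose prices she beats. The analysis compares one upper bound and one lower bound on the total price of the resources.
\end{abstract}

\section{Introduction}

An instance of \textsc{Restricted Max-Min Fair Allocation}, also called the restricted \textsc{Santa Claus} problem, consists of a set $\cP$ of players and a set $\cR$ of indivisible resources. Resource $j$ has a value $v_j\ge 0$, and player $i$ is interested in a set $\Gamma_i\subseteq\cR$. Writing $v(S)=\sum_{j\in S}v_j$, we seek a partition $\{R_i\}_{i\in\cP}$ of $\cR$ that maximizes
\[
\min_{i\in\cP} v(R_i\cap\Gamma_i).
\]
We denote the optimum by $\OPT$ and the size of the instance by $n$. After clearing denominators, we may assume that the values are integers.

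Bez\'akov\'a and Dani~\cite{BD05} adapted the rounding of Lenstra, Shmoys, and Tardos~\cite{LST90} for makespan scheduling to find an allocation of value at least $\OPT-\max_j v_j$. The difficulty therefore lies in instances that mix large and small resources. Two approaches have led to constant ratios for such instances.

The first rounds the Configuration-LP of Bansal and Sviridenko~\cite{BS06}. Feige~\cite{Fei08} bounded its integrality gap by a constant using the Lov\'asz Local Lemma, and Haeupler, Saha, and Srinivasan~\cite{HSS11} made his proof algorithmic. Li~\cite{Li26} recently gave a short rounding argument based on partial resampling. These algorithms are not combinatorial: they solve the LP and use its solution to cluster the players before rounding. Their constants are also larger than the one we are after.

The second approach is local search. Asadpour, Feige, and Saberi~\cite{AFS12} used the alternating trees of Haxell~\cite{Hax95} to bound the integrality gap by $4$, and Pol\'a\v{c}ek and Svensson~\cite{PS12} obtained ratio $4+\varepsilon$ in quasi-polynomial time. Annamalai, Kalaitzis, and Svensson were the first to make the search polynomial. Their main theorem~\cite[Theorem~1.1]{AKS17} gives, for each $\varepsilon>0$, a combinatorial algorithm with ratio $6+2\sqrt{10}+\varepsilon$ and running time $n^{O(1/\varepsilon^2\log(1/\varepsilon))}$. Cheng and Mao lowered the ratio to $6+\varepsilon$ and then to $4+\varepsilon$~\cite{CM18,CM19}. Davies, Rothvoss, and Zhang~\cite{DRZ20} obtained $6+\varepsilon$ through a matroid formulation, which is the simplest earlier proof of the theorem that we know.

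These polynomial time local searches share a plan. They build and collapse layers of addable and blocking edges, and they move the large resources by disjoint paths or matroid exchanges. One then proves that the layers grow geometrically, and bounds the number of steps by counting lexicographically decreasing signature vectors.

\paragraph{Our results.}
We prove the theorem of~\cite{AKS17} without any of these ingredients.

\begin{theorem}\label{thm:main}
\textsc{Restricted Max-Min Fair Allocation} has a deterministic combinatorial $12$-approximation algorithm with running time $n^{O(1)}$.
\end{theorem}

Since $12<6+2\sqrt{10}$ and the exponent is an absolute constant, this one algorithm gives their theorem for every $\varepsilon$. For each guess of the optimum it performs at most $6|\cP|^2$ rounds, and a round amounts to sorting the resources of one player by price. As in~\cite{AKS17}, the guarantee holds even against the Configuration-LP, which is never solved. We do not match the ratio $4+\varepsilon$ of~\cite{CM19}. Our contribution is the simplicity of the algorithm and of its proof, which uses no outside result.

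Several of the ideas have earlier sources. On large resources alone, our algorithm is the auction for bipartite matching of Bertsekas~\cite{Ber88} and of Demange, Gale, and Sotomayor~\cite{DGS86}. The separate treatment of large and small resources goes back to~\cite{BS06}. Our players claim more than they need and react only after substantial losses, which echoes the greedy players and lazy updates of~\cite{AKS17}. Certifying progress through the dual of the Configuration-LP follows~\cite{PS12,AKS17}. Charging abandoned choices to surviving ones is familiar from the streaming matching algorithm of Feigenbaum et al.~\cite{FKM05}. What we add is a bidding rule for small resources under which the analysis of the matching auction goes through. To our knowledge, this is the first auction algorithm with a constant ratio for the problem.

\paragraph{Further related work.}
Approximating the problem within a factor below $2$ is NP-hard~\cite{BD05}. Topological arguments bound the integrality gap of the Configuration-LP by $3.534$~\cite{HS23} and by $3.4$~\cite{BH26}, but are not known to give efficient algorithms. When players may value resources arbitrarily, ratio $n^{\varepsilon}$ is achievable in polynomial time for each fixed $\varepsilon>0$~\cite{CCK09}.

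\section{The Configuration-LP}\label{sec:clp}

For a target $\tau>0$, a \emph{configuration} of player $i$ is a set $C\subseteq\Gamma_i$ with $v(C)\ge\tau$. Let $\cC(i,\tau)$ be the family of these sets. The program $\CLP(\tau)$ asks for weights $x_{iC}\ge0$, for $i\in\cP$ and $C\in\cC(i,\tau)$, such that
\[
\sum_{C}x_{iC}\ge1\quad\text{for all }i\in\cP,
\qquad\qquad
\sum_{i}\sum_{C\ni j}x_{iC}\le1\quad\text{for all }j\in\cR.
\]
If $\tau\le\OPT$, an optimal allocation gives a $0/1$ solution. We need only the following consequence of feasibility.

\begin{fact}\label{fact:dual}
Suppose that $\CLP(\tau)$ is feasible. If nonnegative numbers $y_i$ and $z_j$ satisfy $y_i\le\sum_{j\in C}z_j$ for all $i\in\cP$ and $C\in\cC(i,\tau)$, then $\sum_i y_i\le\sum_j z_j$.
\end{fact}

\begin{proof}
We have $\sum_i y_i\le\sum_{i,C}x_{iC}\,y_i\le\sum_{i,C}x_{iC}\sum_{j\in C}z_j\le\sum_j z_j$.
\end{proof}

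\section{Combinatorial Algorithm}\label{sec:alg}

Given an integer $\tau>0$, the algorithm either finds an allocation of value at least $\tau/12$ or establishes that $\CLP(\tau)$ is infeasible. We explain the idea first. The formal treatment starts in Section~\ref{sec:defs}.

\subsection{Intuitive algorithm description and main ideas}

Suppose for the moment that a single resource is enough for any player, and that a perfect matching exists. In the classical auction, prices start at zero, and an unmatched player takes her cheapest resource and raises its price by one. Every resource of positive price then belongs to a matched player, and its price exceeds that of her resource in the perfect matching by at most one. Summing over the matched players shows that an unmatched player can always find a resource of price at most $|\cP|-1$. Prices keep rising but stay bounded, so the auction ends.

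Now allow small resources, and scale so that a player needs a total of $1$. A player who wins a bundle can lose it piece by piece. When less than $1$ is left she bids again, perhaps on something quite different. The remnant keeps its high price, although it no longer satisfies anybody. Such remnants accumulate, and they spoil the sum above.

We make each bid pay for its remnant in advance. A player bids on small resources of total about $3$, at a price $b$ per unit that is high enough to add more than $2b$ to the total cost of the resources. Her eventual remnant costs less than $b$. Hence remnants never account for more than half of the cost of the small resources. We can afford this loss, because she buys less than $4$ units whereas a configuration has at least $12$.

\subsection{Thin and fat resources, bundles, and bids}\label{sec:defs}

Call resource $j$ \emph{fat} if $v_j\ge\tau/12$ and \emph{thin} otherwise. Define its \emph{size} by
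\[
s_j=\begin{cases}12&\text{if $j$ is fat,}\\ 12v_j/\tau&\text{if $j$ is thin,}\end{cases}
\]
and write $s(A)=\sum_{j\in A}s_j$. Thus a thin resource has size less than $1$, every configuration has size at least $12$, and every set of size at least $1$ has value at least $\tau/12$.

Each resource carries a nonnegative integer \emph{price} $p_j$ per unit of size. The \emph{cost} of a set $A$ is $c(A)=\sum_{j\in A}s_jp_j$, and its \emph{rate} is the average price $c(A)/s(A)$.

\begin{definition}[Bundles and bids]\label{def:bundles}
At given prices, player $i$ has the following \emph{bundles}.
\begin{itemize}
\item Each fat resource $j\in\Gamma_i$ forms a \emph{fat bundle} $\{j\}$. Its \emph{bid} is $b=p_j+1$.
\item List the thin resources of $\Gamma_i$ by nondecreasing price, breaking ties by index. The shortest prefix $A$ with $s(A)\ge3$, if there is one, is her \emph{thin bundle}. It satisfies $3\le s(A)<4$, and its \emph{bid} is
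\[
b=\left\lfloor\frac{c(A)}{s(A)-2}\right\rfloor+1 .
\]
\end{itemize}
\end{definition}

\subsection{Description of the algorithm}

The state consists of a price and at most one owner for each resource. A player is \emph{satisfied} if the resources she owns have total size at least $1$.

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\textbf{Algorithm 1: \textsc{Ascending Auction}}

\smallskip
\emph{Input:} An instance and an integer $\tau>0$.

\emph{Output:} An allocation of value at least $\tau/12$, unless the algorithm aborts.

\smallskip
\emph{(Initialization)} All prices are $0$ and no resource has an owner.

\smallskip
\emph{(Round)} While there is an unsatisfied player, pick one, say $i$, and do the following.
\begin{enumerate}
\item Let $A$ be a bundle of $i$ of minimum rate, and let $b$ be its bid. Abort if $i$ has no bundle or if this rate exceeds $|\cP|-1$.
\item For every $j\in A$ with $p_j<b$, set $p_j\leftarrow b$ and make $i$ the owner of $j$.
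\end{enumerate}
Give each resource to its owner, and assign unowned resources arbitrarily.
\end{minipage}}
\end{center}

Player $i$ only ever owns resources of $\Gamma_i$. So if the loop ends without aborting, the allocation has value at least $\tau/12$.

\paragraph{Notation.}
For a completed round $t$, let $i_t$, $A_t$, $r_t$, and $b_t$ be the player, bundle, rate, and bid in Step~1 of that round. These do not change afterwards. The round is fat or thin according to its bundle. At any later moment, let $S_t\subseteq A_t$ be the set of resources whose price was last raised in round $t$. We call round $t$ \emph{live} if $s(S_t)\ge1$, and we let $L$ be the set of live rounds.

\paragraph{Invariants.}
The following statements hold initially and after every round.
\begin{enumerate}
\item\label{inv:mono} No price has ever decreased.
\item\label{inv:part} Every resource of positive price lies in exactly one set $S_t$. The resources of $S_t$ have price $b_t$ and owner $i_t$.
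\item\label{inv:live} The players $i_t$ with $t\in L$ are satisfied and pairwise distinct.
\end{enumerate}
The first two are immediate from Step~2. For the third, note that $S_t$ can only shrink after round $t$. If $t$ is live, then $i_t$ has been satisfied ever since round $t$, and so $t$ is the last round in which she was picked.

\subsection{Analysis of the algorithm}

The key lemma says that the live rounds account for the cost of all the resources, remnants included.

\begin{lemma}[Total cost]\label{lem:key}
Initially and after every round, $\displaystyle c(\cR)\le12\sum_{t\in L}(r_t+1)$.
\end{lemma}

We first derive Theorem~\ref{thm:main} from this lemma, and prove the lemma at the end of the section. The matching lower bound on $c(\cR)$ comes from the choice of a cheapest bundle.

\begin{lemma}[Cheap bundles]\label{lem:cheap}
At any prices, if $C$ is a configuration of player $i$, then $i$ has a bundle of rate at most $c(C)/12$.
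\end{lemma}

\begin{proof}
If $C$ contains a fat resource $j$, then $c(C)\ge12p_j$ and we take the bundle $\{j\}$. Otherwise $C$ consists of thin resources and $s(C)\ge12$, so the thin bundle $A$ exists. Let $r$ be its rate and let $q\ge r$ be the highest price in $A$. The quantity $s_j(p_j-q)$ is nonpositive on $A$ and nonnegative on $C\setminus A$. Together with $s(A)\le s(C)$, this gives
\[
c(C)-q\,s(C)\;\ge\;c(A)-q\,s(A)\;=\;(r-q)\,s(A)\;\ge\;(r-q)\,s(C).
\]
Hence $c(C)\ge r\,s(C)\ge12r$.
\end{proof}

\begin{lemma}[No abort]\label{lem:abort}
If $\CLP(\tau)$ is feasible, then Algorithm~1 does not abort.
\end{lemma}

\begin{proof}
Consider the start of a round, and let $i$ be the unsatisfied player picked. By feasibility she has a configuration, so by Lemma~\ref{lem:cheap} she has a bundle. Let $r$ be the minimum rate of her bundles.

Put $z_j=s_jp_j$ at the current prices. Put $y_i=12r$, put $y_{i_t}=12r_t$ for $t\in L$, and let $y$ be zero on the other players. This is well defined by Invariant~\ref{inv:live}. By Lemma~\ref{lem:cheap}, every configuration of $i$ costs at least $12r$. By the same lemma, every configuration of $i_t$ cost at least $12r_t$ at the start of round $t$, and it still does by Invariant~\ref{inv:mono}. Fact~\ref{fact:dual} and Lemma~\ref{lem:key} now yield
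\[
12r+12\sum_{t\in L}r_t\;\le\;c(\cR)\;\le\;12\sum_{t\in L}(r_t+1).
\]
Therefore $r\le|L|$, and $|L|\le|\cP|-1$ by Invariant~\ref{inv:live}.
\end{proof}

\begin{lemma}[Number of rounds]\label{lem:rounds}
For every $\tau$, Algorithm~1 completes at most $6|\cP|^2$ rounds.
\end{lemma}

\begin{proof}
A fat round increases $c(\cR)$ by $12$. A thin round with bundle $A$ and bid $b$ increases the total cost of the thin resources by
\begin{equation}\label{eq:gain}
\sum_{j\in A}s_j\max\{b-p_j,\,0\}\;\ge\;b\,s(A)-c(A)\;>\;2b .
\end{equation}
Here the prices are those at the start of the round, and the last step uses $b>c(A)/(s(A)-2)$. Since $b\ge1$, every round adds at least $2$ to $c(\cR)$. On the other hand, $|L|\le|\cP|$ and every completed round has $r_t+1\le|\cP|$. So $c(\cR)\le12|\cP|^2$ by Lemma~\ref{lem:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A round takes $O(|\cP|+|\cR|\log|\cR|)$ arithmetic operations. The numbers involved have polynomial length: sizes are multiples of $1/\tau$ in $[0,12]$, and prices are integers bounded by $3|\cP|$ because $b_t\le3r_t+1$. By Lemma~\ref{lem:rounds}, Algorithm~1 runs in polynomial time.

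We find $\tau$ by binary search. We maintain integers $\ell<u$ such that we hold an allocation of value at least $\ell/12$ and $\CLP(u)$ is infeasible. Initially $\ell=0$ and $u=v(\cR)+1$. While $u>\ell+1$, run Algorithm~1 with $\tau=\lfloor(\ell+u)/2\rfloor$. If it returns an allocation, set $\ell\leftarrow\tau$. If it aborts, set $u\leftarrow\tau$, as Lemma~\ref{lem:abort} permits. After $O(n)$ runs, $\CLP(\ell+1)$ is known to be infeasible. Since the values are integers, $\CLP(\tau)$ is then infeasible for every real $\tau>\ell$. In particular $\OPT\le\ell$, so our allocation has value at least $\OPT/12$.
\end{proof}

It remains to prove the key lemma. We use inequality~\eqref{eq:gain}, which relied only on the definition of the bid.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
A fat resource of positive price is the only element of $S_t$ for some fat round $t$. That round is live, and the resource costs $12b_t=12(r_t+1)$. It therefore suffices to bound the total cost $\Phi$ of the thin resources by the sum of $12(r_t+1)$ over the live thin rounds.

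Invariant~\ref{inv:part}, and the sum of~\eqref{eq:gain} over all thin rounds so far, give respectively
\[
\Phi=\sum_{t\text{ thin}}b_t\,s(S_t)
\qquad\text{and}\qquad
\Phi\ge\sum_{t\text{ thin}}2b_t .
\]
Subtracting the second relation from twice the first, we obtain
\[
\Phi\le\sum_{t\text{ thin}}2b_t\bigl(s(S_t)-1\bigr).
\]
A round that is not live contributes a negative term, which we drop. For a live round, let $a=s(A_t)\in[3,4)$. Then $s(S_t)\le a$, and $b_t\le ar_t/(a-2)+1$ by Definition~\ref{def:bundles}. Its term is thus at most
\[
2b_t(a-1)\;\le\;\frac{2a(a-1)}{a-2}\,r_t+2(a-1)\;\le\;12r_t+6\;\le\;12(r_t+1),
\]
where the middle inequality holds because $2a(a-1)-12(a-2)=2(a-3)(a-4)\le0$.
\end{proof}

\section{Conclusion}

We have shown that an ascending auction gives a combinatorial $12$-approximation for \textsc{Restricted Max-Min Fair Allocation}. Fat resources change hands one at a time, so no paths or exchanges have to be planned. A single quantity, the total cost, both measures progress and certifies that a cheap bundle is available.

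The natural next question concerns the ratio. The $(4+\varepsilon)$-approximation of~\cite{CM19} has a running time whose exponent grows as $\varepsilon$ shrinks. We do not know whether a more careful bidding rule can reach that ratio in time polynomial in both $n$ and $1/\varepsilon$.

\end{document}
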